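# Moduli of $G$-polarized CR manifolds and rigidity of the group $G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $G$-polarized CR manifold is a compact manifold with a locally free action of a Lie group $G$ and an invariant transverse CR structure. We construct a finite-dimensional local moduli space for these structures, in which the CR distribution, the action and the Lie algebra of $G$ all vary. No invariant metric is assumed. We deduce that only finitely many Lie algebras occur near a given structure, and that only countably many occur at all.

## Introduction.

The $G$-polarized CR manifolds were introduced by Meersseman in [Me]. They are compact manifolds on which a connected Lie group $G$ acts locally freely, preserving an integrable CR structure transverse to the orbits. Compact complex manifolds correspond to the trivial group, quotients of $G$ by cocompact lattices to the zero CR distribution, and Sasakian manifolds are examples with $G=\mathbb R$. The structure theorems of [Me] concern mainly abelian and compact groups, and tie these objects to complex geometry. Its moduli spaces keep both the foliation and the CR distribution fixed.

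This leaves two basic questions open. Is there a finite-dimensional moduli space when everything is allowed to move? And which groups $G$ occur?

For homogeneous manifolds, the second question asks which Lie groups have a cocompact lattice. Only countably many simply connected ones do [Wi], and this is a statement about the fundamental group. In positive CR dimension the fundamental group no longer controls $G$, and there need be no compact orbit. One could expect all restrictions to disappear. Indeed, every Lie algebra acts locally freely and holomorphically on some compact complex manifold. Moreover, uncountably many Lie algebras can generate polarizations of CR structures on a single compact manifold (Proposition 9.3).

We prove that the rigidity of the homogeneous case nevertheless persists: *up to local isomorphism, only countably many Lie groups $G$ admit a $G$-polarized CR manifold* (Theorem 6.2). There is no hypothesis on the group, the CR dimension, the Levi form or the dynamics. The countable class so obtained is larger than the class of groups with lattices. For example, the semidirect product $\mathbb R\ltimes\mathbb R^2$ with weights $(1,\lambda)$ belongs to it for every rational $\lambda$, and for only countably many real $\lambda$. The method also applies to locally free holomorphic actions on compact complex manifolds which preserve a complement to their orbits (Theorem 6.3).

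The answer to the second question comes from the answer to the first. We complexify the notion of $G$-polarized structure and treat the Lie bracket as one of the unknowns. The resulting deformation problem is elliptic. Hence *every $G$-polarized CR manifold has a finite-dimensional local moduli space*, up to diffeomorphisms and complex gauge transformations (Theorem 4.1). We have no control on the set of points of this space which come from genuine $G$-polarized structures. But each of them is a critical point of the map which records the Lie algebra, and an analytic version of Sard's theorem concludes.

There are three parts. The first introduces the complexified structures and their equations. The second constructs the moduli space. The third proves the rigidity theorems and ends with arithmetic examples.

The construction of the moduli space follows Kuranishi's method [Ku], which was applied to transversely holomorphic foliations in [G-H-S]. The averaging argument of Section 7 is familiar from the study of parameter rigidity [As]. The examples adapt the constructions of Inoue [In] and Oeljeklaus–Toma [O-T]. From [Me] we use only definitions. We do not determine the countable class itself.

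## I. Generalities.

### 1. $G$-polarized CR manifolds and Maurer–Cartan structures

Let $X$ be a smooth compact connected manifold without boundary, and $T_{\mathbb C}X$ its complexified tangent bundle. Groups act on the right, so that fundamental vector fields define a morphism of Lie algebras $a\mapsto\xi_a$.

**Definition** ([Me, §16]). Let $G$ be a connected real Lie group with Lie algebra $\mathfrak g$. A *$G$-polarized CR structure* on $X$ is a locally free action of $G$, together with a $G$-invariant integrable CR structure $(E,J)$ such that $E$ is complementary to the orbits. We call $\mathfrak g$ *polarizable* if such a structure exists for some $X$ and some $G$ with Lie algebra $\mathfrak g$.

Thus we have

$$T_{\mathbb C}X=E^{0,1}\oplus E^{1,0}\oplus\xi(\mathfrak g_{\mathbb C}),\qquad [E^{0,1},E^{0,1}]\subset E^{0,1},\qquad [\xi_a,E^{0,1}]\subset E^{0,1}.\tag{1.1}$$

Put $\mathcal B=\operatorname{Hom}(\Lambda^2\mathbb C^d,\mathbb C^d)$ and let $\mathcal L\subset\mathcal B$ be the algebraic set of Lie brackets. The orbits of $GL_d(\mathbb C)$ in $\mathcal L$ are the isomorphism classes of complex Lie algebras of dimension $d$. The tangent space at $\mu$ to the orbit of $\mu$ is the image of the map $\delta_\mu:\operatorname{End}(\mathbb C^d)\to\mathcal B$ given by

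$$\delta_\mu\beta\,(a,b)=\mu(a,\beta b)-\mu(b,\beta a)-\beta\mu(a,b).\tag{1.2}$$

**Definition.** A *Maurer–Cartan structure*, or *MC structure*, on $X$ is a triple $S=(\mu,V,\theta)$ such that

(i) $\mu\in\mathcal L$;

(ii) $V$ is an involutive complex subbundle of $T_{\mathbb C}X$ with $V+\overline V=T_{\mathbb C}X$;

(iii) $\theta:V\to\mathbb C^d$ is complex linear on each fibre, and for all sections $v,w$ of $V$,

$$v\cdot\theta(w)-w\cdot\theta(v)-\theta([v,w])+\mu(\theta v,\theta w)=0.\tag{1.3}$$

The data are smooth unless another regularity is specified. By [Ni], condition (ii) says that $V$ defines a transversely holomorphic foliation.

The structures that interest us have one further property.

**Definition.** An MC structure $(\mu,V,\theta)$ is *split* if there exist

(i) a morphism of complex Lie algebras $a\mapsto\xi_a$ from $(\mathbb C^d,\mu)$ to the smooth sections of $V$, with $\theta(\xi_a)=a$;

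(ii) a complex linear map $I$ from the continuous sections of $T_{\mathbb C}X$ to $\mathbb C^d$, which vanishes on the sections of $\operatorname{Ker}\theta$, sends $\xi_a$ to $a$, and satisfies

$$I([\xi_a,Y])=\mu(a,I(Y))\tag{1.4}$$

for every $Y$ of class $C^1$ and every $a$ in the solvable radical of $(\mathbb C^d,\mu)$.

**Proposition 1.1.** *A $G$-polarized CR structure and a basis of $\mathfrak g$ determine a split MC structure with Lie algebra $\mathfrak g_{\mathbb C}$.*

*Proof.* Let $\eta:T_{\mathbb C}X\to\mathfrak g_{\mathbb C}$ be the projection onto the last summand of (1.1). Put

$$V=E^{0,1}\oplus\xi(\mathfrak g_{\mathbb C}),\qquad\theta=\eta|_V.$$

By (1.1), $V$ is involutive and $V+\overline V=T_{\mathbb C}X$. The left side of (1.3) is tensorial. It vanishes on two fundamental fields because $\xi$ is a morphism. It vanishes on a section of $E^{0,1}$, paired with a fundamental field or with another such section, by (1.1).

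The radical $R$ of $G$ is solvable, hence amenable. It therefore preserves a Borel probability measure $m$ on $X$. Set

$$I(Y)=\int_X\eta(Y)\,dm.$$

This map kills the sections of $\operatorname{Ker}\theta$ and sends $\xi_a$ to $a$. As $\operatorname{Ker}\eta$ is invariant, we have $\eta(g^*Y)=\operatorname{Ad}(g)(\eta(Y)\circ g)$. Hence

$$I(g^*Y)=\operatorname{Ad}(g)\,I(Y)\qquad\text{for }g\in R.\tag{1.5}$$

Differentiating at the identity gives (1.4) on the radical of $\mathfrak g$. Its complexification is the radical of $\mathfrak g_{\mathbb C}$. $\square$

**Proposition 1.2.** *Let a connected complex Lie group $G$ act holomorphically and locally freely on a compact complex manifold $X$. Assume that it preserves a continuous distribution $E$ complementary to the orbits. Then $X$ carries a split MC structure with Lie algebra $\mathfrak g$.*

*Proof.* Let $P$ be the projection onto the orbit directions along $E$. Then $\frac12(P-JPJ)$ is an invariant complex linear projection with the same image. So we may assume that $E$ is complex.

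Write $\xi^{\mathbb R}_a$ for the real fundamental fields and $\xi_a=\frac12(\xi^{\mathbb R}_a-i\xi^{\mathbb R}_{ia})$ for the holomorphic ones. We have an invariant decomposition

$$T_{\mathbb C}X=T^{0,1}X\oplus E^{1,0}\oplus\xi(\mathfrak g).$$

Let $\eta$ be the projection onto the last summand. The bundle $V=T^{0,1}X\oplus\xi(\mathfrak g)$ and the form $\theta=\eta|_V$ are smooth. They form an MC structure, as in the previous proof. Define $I$ as before, which requires only the continuity of $\eta$. Then (1.5) gives $I([\xi^{\mathbb R}_a,Y])=[a,I(Y)]$ for $a$ in the radical. Applying this to $a$ and $ia$ gives (1.4). $\square$

### 2. Nearby structures

Fix an MC structure $S_0=(\mu_0,V,\theta)$. Choose a smooth subbundle $N\subset\overline V$ such that

$$T_{\mathbb C}X=V\oplus N,$$

and denote the projections by $p_V$ and $p_N$. Let $A^q$ be the space of smooth sections of $\Lambda^qV^*\otimes(N\oplus\mathbb C^d)$.

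Every pair consisting of a subbundle and a form, close to $(V,\theta)$, is coded by a unique small $\varphi=(\omega,\alpha)\in A^1$ through

$$V_\varphi=\{v+\omega(v)\mid v\in V\},\qquad\theta_\varphi(v+\omega(v))=\theta(v)+\alpha(v).\tag{2.1}$$

We identify the triple $(\mu,V_\varphi,\theta_\varphi)$ with $(\mu,\varphi)$.

Write $\tilde v=v+\omega(v)$ and $\theta'=\theta+\alpha$. For sections $v,w$ of $V$, put

$$\begin{aligned}F'(v,w)&=p_N[\tilde v,\tilde w]-\omega(p_V[\tilde v,\tilde w]),\\ F''(v,w)&=\tilde v\cdot\theta'(w)-\tilde w\cdot\theta'(v)-\theta'(p_V[\tilde v,\tilde w])+\mu(\theta'v,\theta'w).\end{aligned}\tag{2.2}$$

**Proposition 2.1.** *(i) The pair $F(\mu,\varphi)=(F',F'')$ belongs to $A^2$, and is polynomial in $\mu$ and in the $1$-jet of $\varphi$.*

*(ii) For $\varphi$ uniformly small, $(\mu,\varphi)$ is an MC structure if and only if $\mu\in\mathcal L$ and $F(\mu,\varphi)=0$.*

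*(iii) The derivative $D_1$ of $F$ with respect to $\varphi$ at $(\mu_0,0)$ is a first order operator. Its symbol at a covector $\zeta$ is the exterior product by $\zeta|_V$.*

*Proof.* Replace $w$ by $hw$, with $h$ a function. The terms containing $\tilde v\cdot h$ cancel in both lines of (2.2). This proves tensoriality, and the rest of (i) can be read off the formula.

The equation $F'=0$ says that $V_\varphi$ is involutive. When it holds, $F''=0$ is (1.3). The condition $V_\varphi+\overline{V_\varphi}=T_{\mathbb C}X$ is open, whence (ii).

For (iii), the terms linear in $\varphi$ which differentiate $\varphi$ come from $p_N([v,\omega w]+[\omega v,w])$ in $F'$, and from $v\cdot\alpha(w)-w\cdot\alpha(v)$ in $F''$. Indeed, $p_V[v,\omega w]$ is of order zero in $\omega$, since $p_V$ vanishes on $N$. $\square$

### 3. Action of diffeomorphisms and gauge transformations

A diffeomorphism $f$ acts on an MC structure $S=(\mu,V',\theta')$ by pull-back. A function $u:X\to\mathbb C^d$ acts by $S^u=(\mu,V',\theta'^u)$, where

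$$\theta'^u=e^{-\operatorname{ad}u}\,\theta'+\frac{1-e^{-\operatorname{ad}u}}{\operatorname{ad}u}\,(du|_{V'}),\qquad\operatorname{ad}u=\mu(u,\cdot).\tag{3.1}$$

This is the usual gauge transformation by $\exp u$, taken in the simply connected complex Lie group of $\mu$. To see that it preserves (1.3), extend $\theta'$ to a connection form on $X$. Equation (1.3) says that the curvature vanishes on $\Lambda^2V'$, and a gauge transformation conjugates the curvature. Note also that $(S^u)^{-u}=S$.

**Definition.** Two MC structures are *equivalent* if they are related by a sequence of these operations.

Equivalent structures have the same bracket $\mu$ and isomorphic transversely holomorphic foliations.

**Example** (Sasakian manifolds). Take $G=\mathbb R$ and a real basic function $h$. The gauge transformation $u=ih$ replaces the contact form $\eta$ by $\eta+i\bar\partial h-i\partial h$. This is the usual change of transverse Kähler potential. It depends on an arbitrary function, which explains why gauge transformations are needed to obtain finite-dimensional moduli.

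Fix a Riemannian metric on $X$. For $\sigma=(\chi,u)\in A^0$ small in the $C^1$ norm, put

$$f_\sigma(x)=\exp_x\bigl(-\chi(x)-\bar\chi(x)\bigr),\qquad\sigma\cdot S=(f_\sigma^*S)^{\,u+\theta(\bar\chi)}.\tag{3.2}$$

The function $\theta(\bar\chi)$ is defined because $\overline N\subset V$. Formulas (3.1) and (3.2) make sense for every $(\mu,\varphi)$ near $(\mu_0,0)$, whether or not it is an MC structure. We write $\sigma\cdot(\mu,\varphi)=(\mu,\sigma\cdot_\mu\varphi)$.

**Lemma 3.1.** *The derivative at $0$ of $\sigma\mapsto\sigma\cdot_{\mu_0}0$ is a complex linear first order operator $D_0:A^0\to A^1$. Its symbol at $\zeta$ is the tensor product by $\zeta|_V$.*

*Proof.* Under pull-back by the flow of a real vector field $Y$, a section $v$ of $V$ varies by $[Y,v]$, and the function $\theta(v)$ varies by $Y\cdot\theta(v)$. By (2.1), the variation of $\varphi$ is

$$L_Y(v)=\bigl(p_N[Y,v],\;Y\cdot\theta(v)-\theta(p_V[Y,v])\bigr).$$

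We extend $L$ complex linearly in $Y$. The variation under (3.1) is

$$\Gamma_u(v)=\bigl(0,\;v\cdot u+\mu_0(\theta v,u)\bigr).$$

If $Y$ is a section of $V$, involutivity and (1.3) give $L_Y=\Gamma_{\theta(Y)}$. Therefore

$$D_0(\chi,u)=-L_\chi-L_{\bar\chi}+\Gamma_u+\Gamma_{\theta(\bar\chi)}=-L_\chi+\Gamma_u.$$

This is complex linear. Its first order terms come from $p_N[v,\chi]$ and $v\cdot u$. $\square$

## II. Deformations with variable polarization.

### 4. Local model of the space of Maurer–Cartan structures

Fix an integer $l>\frac12\dim X+3$. Let $A^q_l$ be the completion of $A^q$ for the Sobolev norm $L^2_l$, so that its elements are of class $C^3$. Choose Hermitian metrics, and let $D_0^*$ be the formal adjoint of $D_0$. We set

$$K_l=\{(\mu,\varphi)\in\mathcal L\times A^1_l\mid F(\mu,\varphi)=0,\ D_0^*\varphi=0\}.\tag{4.1}$$

Near $S_0=(\mu_0,0)$, the points of $K_l$ are MC structures of class $L^2_l$.

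**Theorem 4.1.** *Let $S_0$ be any MC structure on $X$.*

*(i) Near $S_0$, the set $K_l$ is an analytic subset of a finite-dimensional complex submanifold of $\mathcal B\times A^1_l$.*

*(ii) There are a neighbourhood $U$ of $S_0$ in $\mathcal B\times A^1_{l+1}$ and a $C^1$ map $\sigma:U\to A^0_{l+1}$, with $\sigma(S_0)=0$, such that*

$$\Xi:S\in U\longmapsto\sigma(S)\cdot S\in\mathcal B\times A^1_l$$

*is of class $C^1$ and sends every MC structure of $U$ into $K_l$.*

To apply this to $G$-polarized structures, we always choose a basis of the Lie algebra. Two such structures on $X$, possibly with different groups of the same dimension, are then *close* if their structure constants are close and their fundamental fields and bundles $E^{0,1}$ are $C^{l+1}$-close. In that case the associated MC structures are close in $\mathcal B\times A^1_{l+1}$. We obtain at once

**Corollary 4.2.** *Let $X$ be a $G$-polarized CR manifold. There is a finite-dimensional analytic space $K_l$ such that every nearby $G'$-polarized structure, for any group $G'$, is equivalent to a point of $K_l$. This point depends continuously on the structure.*

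Here the equivalence is of class $L^2_{l+1}$. For the trivial group one recovers Kuranishi's construction [Ku]. Forgetting $\mu$ and $\theta$, one is left with the deformation problem for transversely holomorphic foliations solved in [G-H-S]. Local moduli spaces of Sasakian structures are constructed in [M-N].

The problem treated in [Me, §§10–13] is different. There the foliation and the distribution are fixed, so one has to work with forms that are constant along the leaves. Here the foliation moves and we work with all sections of a vector bundle. This is why ordinary elliptic theory suffices, with no invariant metric or linear connection.

### 5. Proof of Theorem 4.1

A real covector that vanishes on $V$ also vanishes on $\overline V$, and so is zero. By Proposition 2.1 and Lemma 3.1, the operator $(D_1,D_0^*)$ therefore has injective symbol, and $\Delta=D_0^*D_0$ is elliptic.

*We first prove (i).* Since $L^2_{l-1}$ is a Banach algebra, the map

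$$\Phi:(\mu,\varphi)\in\mathcal B\times A^1_l\longmapsto(F(\mu,\varphi),D_0^*\varphi)\in A^2_{l-1}\times A^0_{l-1}$$

is a continuous polynomial. Injectivity of the symbol gives

$$\|\varphi\|_l\le C\bigl(\|D_1\varphi\|_{l-1}+\|D_0^*\varphi\|_{l-1}+\|\varphi\|_0\bigr).$$

As $\mathcal B$ is finite-dimensional, the differential of $\Phi$ at $S_0$ has finite-dimensional kernel and closed image. Let $\Pi$ be the orthogonal projection onto this image. By the holomorphic implicit function theorem, $M=\{\Pi\Phi=0\}$ is a finite-dimensional complex submanifold near $S_0$. Inside $M$, the set $K_l$ is defined by the Jacobi identity and by the coordinates of $\Phi$ in a Hilbert basis. The common zero set of any family of holomorphic functions on $M$ is analytic.

*We now prove (ii).* The value of $\sigma\cdot_\mu\varphi$ at $x$ is a smooth function of $\mu$, of the $1$-jet of $\sigma$ at $x$, and of $\varphi(f_\sigma(x))$. Composition of $L^2_{l+1}$ functions with $L^2_l$ diffeomorphisms is a $C^1$ map with values in $L^2_l$ [I-K-T]. Hence $(\mu,\varphi,\sigma)\mapsto\sigma\cdot_\mu\varphi$ is of class $C^1$ from a neighbourhood of $(\mu_0,0,0)$ in $\mathcal B\times A^1_{l+1}\times A^0_{l+1}$ to $A^1_l$.

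Let $H_k\subset A^0_k$ be the $L^2$-orthogonal complement of $\operatorname{Ker}D_0$. It contains the image of $D_0^*$, and $\Delta:H_{l+1}\to H_{l-1}$ is an isomorphism. The map

$$(\mu,\varphi,\sigma)\in\mathcal B\times A^1_{l+1}\times H_{l+1}\longmapsto D_0^*(\sigma\cdot_\mu\varphi)\in H_{l-1}$$

vanishes at $(\mu_0,0,0)$, and its partial derivative in $\sigma$ there is $\Delta$. The implicit function theorem gives a $C^1$ map $\sigma(S)$ on which it vanishes. If $S$ is an MC structure, so is $\sigma(S)\cdot S$, which therefore belongs to $K_l$. $\square$

## III. The group of a $G$-polarized CR manifold.

### 6. Finiteness and countability

**Theorem 6.1.** *Every MC structure $S_0$ has a neighbourhood in $\mathcal B\times A^1_{l+1}$ in which the Lie algebras of the split MC structures fall into finitely many isomorphism classes.*

The proof occupies Sections 7 and 8. We first draw the consequences.

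**Theorem 6.2.** *(i) Only finitely many real Lie algebras, up to isomorphism, occur among the $G'$-polarized CR structures sufficiently close to a given $G$-polarized one.*

*(ii) There are only countably many polarizable real Lie algebras, up to isomorphism.*

**Theorem 6.3.** *Consider the connected complex Lie groups which act holomorphically and locally freely on some compact complex manifold, preserving a continuous distribution complementary to the orbits. Their Lie algebras fall into countably many isomorphism classes.*

*Proof of Theorems 6.2 and 6.3.* A complex Lie algebra has finitely many real forms. Indeed, the real points of a $GL_d(\mathbb C)$-orbit in $\mathcal B$ form finitely many $GL_d(\mathbb R)$-orbits [B-HC, Proposition 2.3]. So Theorem 6.2 (i) follows from Theorem 6.1 and Proposition 1.1.

Fix $X$, the integer $d$ and the rank of $V$. With the $C^\infty$ topology, the corresponding split MC structures form a separable metrizable space. This space is covered by countably many of the neighbourhoods given by Theorem 6.1. Moreover, there are only countably many compact manifolds up to diffeomorphism. Hence only countably many complex Lie algebras belong to a split MC structure. We conclude by Propositions 1.1 and 1.2, using again the finiteness of real forms. $\square$

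When $E=0$, Theorem 6.2 (ii) says that only countably many Lie algebras belong to groups with a cocompact lattice. This is the cocompact case of the theorem of [Wi].

**Remark.** The invariant complement cannot be omitted from Theorem 6.3. By Ado's theorem, every complex Lie algebra embeds in some $\mathfrak{sl}_n(\mathbb C)$. It then acts holomorphically and locally freely on the quotient of $SL_n(\mathbb C)$ by a cocompact lattice, and such lattices exist [Bo].

### 7. Infinitesimal rigidity

**Proposition 7.1.** *Let $S_t=(\mu_t,V_t,\theta_t)$, for $t$ real and small, be a family of MC structures of class $C^2$ in $(t,x)$. Assume that $S_0$ is smooth and split. Then the derivative $\dot\mu$ of $\mu_t$ at $0$ belongs to the image of $\delta_{\mu_0}$.*

Only $S_0$ is assumed to be split. The other structures need not come from any group action.

*Proof.* Let $\mathfrak l=(\mathbb C^d,\mu_0)$, let $\mathfrak r$ be its radical, and let $\xi$ and $I$ be given by the splitting. We first extend the fields $\xi_a$ to sections $\xi_a(t)$ of $V_t$, linear in $a$ and of class $C^2$ in $(t,x)$, such that

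$$\xi_a(0)=\xi_a,\qquad\theta_t(\xi_a(t))=a.\tag{7.1}$$

To do so, project $\xi_a$ to $V_t$ along a fixed complement of $V_0$. Composing with $\theta_t$ gives a matrix-valued function on $X$, equal to the identity at $t=0$. Correcting by its inverse gives (7.1).

Consider

$$\rho_{a,b}(t)=[\xi_a(t),\xi_b(t)]-\xi_{\mu_t(a,b)}(t).$$

This is a section of $V_t$. By (1.3) and (7.1), it lies in $\operatorname{Ker}\theta_t$. It vanishes at $t=0$, because $\xi$ is a morphism. Its derivative at $0$ is thus the limit of $\rho_{a,b}(t)/t$, and is a section of $\operatorname{Ker}\theta_0$. This derivative is

$$[\xi_a,\dot\xi_b]-[\xi_b,\dot\xi_a]-\dot\xi_{\mu_0(a,b)}-\xi_{\dot\mu(a,b)}.\tag{7.2}$$

Define $\beta\in\operatorname{End}(\mathbb C^d)$ by $\beta(a)=I(\dot\xi_a)$. Apply $I$ to (7.2) and use (1.4). We get

$$\dot\mu(a,b)=\delta_{\mu_0}\beta\,(a,b)\qquad\text{for }a,b\in\mathfrak r.\tag{7.3}$$

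It remains to pass from $\mathfrak r$ to $\mathfrak l$. Differentiating the Jacobi identity shows that $\dot\mu$ is a $2$-cocycle of $\mathfrak l$ with values in the adjoint representation. By (7.3), its class lies in the kernel of the restriction map

$$H^2(\mathfrak l,\mathfrak l)\longrightarrow H^2(\mathfrak r,\mathfrak l).$$

By the Hochschild–Serre spectral sequence [H-S], this kernel has a two-step filtration whose graded pieces are subquotients of

$$H^2\bigl(\mathfrak l/\mathfrak r,H^0(\mathfrak r,\mathfrak l)\bigr)\qquad\text{and}\qquad H^1\bigl(\mathfrak l/\mathfrak r,H^1(\mathfrak r,\mathfrak l)\bigr).$$

Both groups vanish by Whitehead's lemmas, since $\mathfrak l/\mathfrak r$ is semisimple and the coefficients are finite-dimensional. So $\dot\mu$ is a coboundary. $\square$

### 8. Proof of Theorem 6.1

We need a form of Sard's theorem for maps into the orbit space $\mathcal B/GL_d(\mathbb C)$. Let $Z$ be an analytic subset of a complex manifold $M$, and let $\pi:M\to\mathcal B$ be holomorphic.

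**Definition.** A point $z\in Z$ is *stationary* if, for every germ of holomorphic curve $c$ in $Z$ with $c(0)=z$, the vector $(\pi\circ c)'(0)$ belongs to the image of $\delta_{\pi(z)}$.

A stationary point of $Z$ is also stationary in every analytic subset of $Z$ that contains it.

**Lemma 8.1.** *Every $z_0\in Z$ has a neighbourhood whose stationary points are sent by $\pi$ into finitely many orbits.*

*Proof.* We argue by induction on the dimension of the germ $(Z,z_0)$. Dimension zero is clear. Treating the components separately, we may assume that the germ is irreducible. Choose a small representative whose regular locus $Z_{\rm reg}$ is connected. The sheaf of holomorphic vector fields on $M$ tangent to $Z$ is coherent. So we may also assume that finitely many such fields $v_1,\dots,v_k$ span $T_zZ$ at every $z\in Z_{\rm reg}$.

Let $r$ be the maximal rank of $\delta_{\pi(z)}$ on $Z$. Consider the holomorphic matrix

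$$Q(z)=\bigl(\delta_{\pi(z)},\,d\pi(v_1(z)),\dots,d\pi(v_k(z))\bigr),$$

and the analytic set $Z'=\{z\in Z\mid\operatorname{rank}Q(z)\le r\}$. Every regular stationary point lies in $Z'$.

If $Z'\ne Z$, all stationary points lie in $Z'\cup Z_{\rm sing}$. This set has smaller dimension, and the induction hypothesis applies.

Suppose that $Z'=Z$. Let $Z^\circ$ be the set of regular points where $\delta_{\pi(z)}$ has rank $r$. It is connected, and its complement is an analytic subset of smaller dimension. By induction, it suffices to show that $\pi(Z^\circ)$ lies in a single orbit.

On $Z^\circ$, the matrices $Q(z)$ and $\delta_{\pi(z)}$ have the same image. Let $c$ be a smooth path in $Z^\circ$, and put $\mu_t=\pi(c(t))$. As $\delta_{\mu_t}$ has constant rank, we can write $\dot\mu_t=\delta_{\mu_t}\beta_t$ with $\beta_t$ smooth in $t$. Solve $\dot g_t=g_t\beta_t$ with $g_0=\mathrm{Id}$. By (1.2), the bracket

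$$(a,b)\longmapsto g_t\,\mu_t(g_t^{-1}a,g_t^{-1}b)$$

has zero derivative in $t$. Thus all the $\mu_t$ belong to the same orbit. $\square$

We apply the lemma to $Z=K_l$, to $z_0=S_0$ and to $\pi(\mu,\varphi)=\mu$. This is allowed by Theorem 4.1 (i).

Let $S$ be a split MC structure close to $S_0$. We claim that $\Xi(S)$ is stationary. By (3.2), we have $\Xi(S)=(f^*S)^u$, where the diffeomorphism $f$ and the function $u$ are of class $C^4$. Let $c$ be a germ of holomorphic curve in $K_l$ with $c(0)=\Xi(S)$. For small real $t$, put

$$S'_t=(f^{-1})^*\bigl(c(t)^{-u}\bigr),$$

the gauge transformation being computed with the bracket $\pi(c(t))$. Since $c$ is smooth with values in $\mathcal B\times A^1_l$, this is a family of MC structures of class $C^2$ in $(t,x)$. Its brackets are the $\pi(c(t))$, and $S'_0=S$. Proposition 7.1 proves the claim.

Finally, $\Xi$ is continuous, fixes $S_0$ and does not change the bracket. Lemma 8.1 therefore proves Theorem 6.1. $\square$

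### 9. Arithmetic examples

We now construct polarizable Lie algebras, many of which belong to no group with a lattice.

**Theorem 9.1.** *Let $k\ne\mathbb Q$ be a number field with exactly one real embedding $\tau_0$. Let $\mathfrak u$ be a nilpotent Lie algebra over $k$, graded by $\mathbb Z^m$ with $m\ge0$. Let $t\in\mathbb R^m$ act on the part of degree $\nu$ by multiplication by $\langle\nu,t\rangle$. Then*

$$\mathfrak g=\mathbb R^m\ltimes(\mathfrak u\otimes_{\tau_0}\mathbb R)$$

*is polarizable.*

Taking $k=\mathbb Q(\sqrt[3]2)$, one may start from any graded nilpotent Lie algebra over $\mathbb Q$. In particular, the Borel subalgebras of split real semisimple Lie algebras are polarizable, although they are not unimodular.

*Proof.* Let $\tau_1,\dots,\tau_s$ be the complex embeddings of $k$, up to conjugation. Then

$$\mathfrak u\otimes_{\mathbb Q}\mathbb R=\mathfrak u_0\oplus\mathfrak e,\qquad\mathfrak u_0=\mathfrak u\otimes_{\tau_0}\mathbb R,\qquad\mathfrak e=\bigoplus_{j=1}^s\mathfrak u\otimes_{\tau_j}\mathbb C.$$

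Let $U$ be the simply connected group with this Lie algebra. By Dirichlet's theorem, there is a unit $\varepsilon$ of $k$ with $\tau_0(\varepsilon)>1$. Choose logarithms $\ell_j$ of the $\tau_j(\varepsilon)$, with $\ell_0>0$. Let $t\in\mathbb R^m$ act on the part of degree $\nu$ of the $j$-th summand by $\exp(\ell_j\langle\nu,t\rangle)$. Put $H=\mathbb R^m\ltimes U$.

Let $L$ be the $\mathcal O_k$-module spanned by a homogeneous basis of $\mathfrak u$. By Malcev's theorem [Ra, Theorem 2.12], $\exp L$ generates a cocompact lattice $\Lambda$ of $U$. An element $t\in\mathbb Z^m$ acts in degree $\nu$ by the unit $\varepsilon^{\langle\nu,t\rangle}$, and so preserves $\Lambda$. Hence

$$X=(\mathbb Z^m\ltimes\Lambda)\backslash H\tag{9.1}$$

is compact.

The subalgebra $\mathbb R^m\ltimes\mathfrak u_0$ of $\mathfrak h$ is isomorphic to $\mathfrak g$. Its group acts locally freely on $X$ by right translations. The ideal $\mathfrak e$ is complementary to it, and its complex structure commutes with $\operatorname{ad}\mathfrak h$. So $\mathfrak e^{0,1}$ is an ideal of $\mathfrak h_{\mathbb C}$. The corresponding left invariant distribution descends to $X$ and satisfies (1.1). $\square$

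For $\lambda\in\mathbb R$, let $\mathfrak g_\lambda$ be the Lie algebra with basis $(h,x,y)$ and brackets

$$[h,x]=x,\qquad[h,y]=\lambda y,\qquad[x,y]=0.$$

Two of these are isomorphic only if their parameters are equal or inverse to each other. Theorems 6.2 and 9.1 give

**Corollary 9.2.** *The set of $\lambda$ for which $\mathfrak g_\lambda$ is polarizable is countable and contains $\mathbb Q$.*

Recall from [Me, §3] that a CR structure is *polarized* by a complementary distribution $P$ when both $E^{0,1}$ and $E^{0,1}\oplus P_{\mathbb C}$ are involutive. This weaker notion does not rigidify the group.

**Proposition 9.3.** *There is a compact manifold of dimension $9$ which carries, for every $\lambda\in\mathbb R$, a CR structure polarized by the orbits of a locally free action with Lie algebra $\mathfrak g_\lambda$.*

*Proof.* In (9.1), take $k$ cubic, $m=3$, and $\mathfrak u$ abelian of dimension two with degrees $(1,0,0)$ and $(0,1,0)$. Then $\mathfrak h=\mathbb R^3\ltimes(\mathfrak u_0\oplus\mathfrak e)$ has dimension $9$. Set

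$$\mathfrak p=\mathbb R\,(1,\lambda,0)\oplus\mathfrak u_0,\qquad\mathfrak q=\mathbb C\,(0,1,i)\oplus\mathfrak e^{0,1}.$$

The subalgebra $\mathfrak p$ is isomorphic to $\mathfrak g_\lambda$, and $\mathfrak h_{\mathbb C}=\mathfrak q\oplus\overline{\mathfrak q}\oplus\mathfrak p_{\mathbb C}$. Both $\mathfrak q$ and $\mathfrak q\oplus\mathfrak p_{\mathbb C}$ are subalgebras. Take for $E^{0,1}$ and $P$ the corresponding left invariant distributions. $\square$

**Remark.** The proof of Theorem 6.2 does not exhibit any particular Lie algebra that fails to be polarizable. In view of Theorem 9.1 and of Malcev's criterion for lattices, it is natural to ask whether every polarizable nilpotent Lie algebra is defined over a number field. We do not know the answer.
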